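\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\EWp}{\mathbb E^{\rm WP}_g}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The variance of closed geodesics in short intervals]{A short proof of Rudnick's variance theorem for closed geodesics in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi_M(X;H)$ be the weighted number of closed geodesics with norm in $(X,X+H]$ on a Weil--Petersson random hyperbolic surface $M$. Rudnick proved that the large genus limit of its variance is asymptotic to $2H\log X$ when $X\to\infty$ and $H=o(X)$. We give a shorter proof from the same geometric input, the moment estimates of Mirzakhani and Petri.

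No primitive geodesic contributes more than $2\log(X+H)$ to the count, and almost all of the mean comes from geodesics which contribute at least $2\log X$. These two facts determine the variance from the mean. The argument has no division into ranges, and gives an explicit remainder for all $X\geq 4$ and $H>0$.
\end{abstract}

\keywords{Closed geodesics, short intervals, random hyperbolic surfaces, Weil--Petersson measure, factorial moments.}

\maketitle

\tableofcontents

\section{Introduction: The variance in short intervals}

This note concerns the fluctuations of the number of closed geodesics in a short interval, on a random hyperbolic surface of large genus. Their size was found by Rudnick \cite{Rud}. Our aim is to show that his asymptotic formula can be read off from the expected value.

\subsection{Primes}
The model for the problem is the sum of the von Mangoldt function over $x<n\leq x+H$. Goldston and Montgomery \cite{GM} showed, under the Riemann Hypothesis and a strong form of the pair correlation conjecture, that its variance over $x\leq X$ is asymptotic to $H\log(X/H)$ for $1\leq H\leq X^{1-\delta}$.

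\subsection{Closed geodesics}
On a closed hyperbolic surface $M$, each oriented closed geodesic is an iterate $\gamma^n$, $n\geq1$, of a unique primitive one $\gamma$. If $\ell_\gamma$ is the length of $\gamma$, then $\gamma^n$ is given norm $e^{n\ell_\gamma}$ and weight $\ell_\gamma$. The total weight of the norms in $(X,X+H]$ is
\[
\Psi_M(X;H):=\sum_{\substack{\gamma\ \mathrm{primitive}\\ \mathrm{oriented}}}\ \sum_{\substack{n\geq 1\\ X<e^{n\ell_\gamma}\leq X+H}}\ell_\gamma .
\]
We draw $M$ from the moduli space $\Mg$ of genus $g$ surfaces according to the Weil--Petersson probability measure, and write $\EWp$ for the expectation. As in \cite{Rud}, the variance is centered at $H$:
\[
\Var_g(X;H):=\EWp\left(|\Psi_M(X;H)-H|^2\right).
\]

\subsection{Short intervals}
We prove the main theorem of \cite{Rud}, Theorem~1.1 there, in the following form.

\begin{thm}\label{thm:main}
For all $X\geq 4$ and $H>0$, the limit of $\Var_g(X;H)$ as $g\to\infty$ exists, and
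\begin{equation}\label{eq:main}
\left|\lim_{g\to\infty}\Var_g(X;H)-2H\log X\right|\leq \frac{2H\log X}{\sqrt X}+\frac{4H^2}{X}.
\end{equation}
In particular, if $X\to\infty$ and $H=o(X)$, then
\[
\lim_{g\to\infty}\Var_g(X;H)\sim 2H\log X .
\]
The same statements hold for the variance centered at the mean.
\end{thm}

\subsection{Earlier work}
The geometric input, both here and in \cite{Rud}, is the work of Mirzakhani and Petri \cite{MP} on the Poisson statistics of lengths. Rudnick and Wigman \cite{RW} combined it with Campbell's formula to study sums over the length spectrum. Leung \cite{Leung} adapted their method to prove a central limit theorem for $\Psi_M(X;H)$, taking the estimates for the mean and the variance from \cite{Rud}. It is the proofs of these two estimates that we replace; a comparison is made in \S\ref{sec:comparison}. The separate result on $L$-functions in \cite{Rud} is not considered here.

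\section{Background: The moments of Mirzakhani and Petri}

From now on $\gamma$ runs over the primitive \emph{unoriented} closed geodesics of $M$, and $N(I)$ is the number of these with length in $I$. Put
\[
w(\ell):=\left(2\sinh\frac\ell2\right)^2=e^\ell-2+e^{-\ell},
\qquad
d\nu(\ell):=\frac{w(\ell)}{2\ell}\,d\ell .
\]
The only result that we quote is the following.

\begin{thm}[{\cite[Propositions 4.2 and 4.5]{MP}}]\label{thm:MP}
Let $I=(a,b]$ and $J=(c,d]$, where $0\leq a<b\leq c<d$. As $g\to\infty$,
\begin{gather*}
\EWp\big(N(I)\big)\to\nu(I),\qquad
\EWp\big(N(I)(N(I)-1)\big)\to\nu(I)^2,\\
\EWp\big(N(I)N(J)\big)\to\nu(I)\nu(J).
\end{gather*}
\end{thm}

In \cite{MP} each factorial moment is written as a sum of two terms, and the two propositions treat one term each. The intervals there are closed. This makes no difference: the countably many length functions are real analytic and non-constant on Teichm\"uller space, so a prescribed length occurs with probability zero.

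A standard approximation passes from intervals to weights. The outcome is Campbell's formula for the first two moments of a Poisson sum (cf.\ \cite[\S3]{RW}).

\begin{lem}\label{lem:moments}
Let $f\geq 0$ be bounded and Riemann integrable on $(0,L]$, and zero beyond $L$. Set $S_f:=\sum_\gamma f(\ell_\gamma)$. As $g\to\infty$,
\begin{equation}\label{eq:moments}
\EWp(S_f)\to\int f\,d\nu,\qquad
\EWp(S_f^2)\to\left(\int f\,d\nu\right)^2+\int f^2\,d\nu .
\end{equation}
\end{lem}

\begin{proof}
If $f=\sum_i c_i\mathbf 1_{I_i}$ for a finite partition of $(0,L]$ into half-open intervals $I_i$, then $S_f=\sum_i c_iN(I_i)$, and \eqref{eq:moments} follows from Theorem~\ref{thm:MP} on expanding the square.

In general, let $f_-\leq f\leq f_+$ be the lower and upper step functions of $f$ for such a partition. Then $0\leq S_{f_-}\leq S_f\leq S_{f_+}$. So for each moment in \eqref{eq:moments}, the lower and upper limits as $g\to\infty$ lie between the values of the right-hand side at $f_-$ and at $f_+$. As the mesh tends to zero, $\int_0^L(f_+-f_-)\,d\ell\to0$. Since $f$ and the density of $\nu$ are bounded on $(0,L]$, both values tend to the value at $f$.
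\end{proof}

\section{The expected value}

Fix $X\geq4$ and $H>0$, and let $A=\log X$, $B=\log(X+H)$. As in \cite{Rud}, we group together the two orientations and all iterates of each $\gamma$. This gives $\Psi_M(X;H)=S_f$, with
\begin{equation}\label{eq:f}
f(\ell):=2\ell\cdot\#\{n\geq1: A<n\ell\leq B\}.
\end{equation}
At most $B/\ell$ integers $n$ are counted, and $n=1$ is one of them when $A<\ell\leq B$. Hence
\begin{equation}\label{eq:bounds}
0\leq f\leq 2B\ \text{ everywhere},\qquad f(\ell)\geq2\ell\ \text{ on }(A,B].
\end{equation}
Moreover $f$ vanishes beyond $B$, and is piecewise linear on $[\delta,B]$ for every $\delta>0$. Thus it is Riemann integrable, and Lemma~\ref{lem:moments} applies.

\begin{prop}\label{prop:mean}
The limit $\mu:=\lim_{g\to\infty}\EWp(\Psi_M(X;H))=\int f\,d\nu$ satisfies
\begin{equation}\label{eq:mean}
\left(1-\frac1{\sqrt X}\right)H\leq\int_A^B w(t)\,dt\leq\mu\leq\left(1+\frac1{\sqrt X}\right)H .
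\end{equation}
\end{prop}

\begin{proof}
The substitution $t=n\ell$ moves the contribution of every iterate to the same interval $[A,B]$:
\[
\mu=\sum_{n\geq1}\int_{A/n}^{B/n}w(\ell)\,d\ell
=\int_A^B\sum_{n\geq1}\frac1n\,w\Big(\frac tn\Big)\,dt .
\]
Since $\sinh y/y$ is increasing, for $n\geq2$ we have
\[
w\Big(\frac tn\Big)\leq\frac4{n^2}\,w\Big(\frac t2\Big)\leq\frac4{n^2}\,e^{t/2}.
\]
As $\sum_{n\geq2}4/n^3=4(\zeta(3)-1)<1$, it follows that
\[
e^t-2\leq w(t)\leq\sum_{n\geq1}\frac1n\,w\Big(\frac tn\Big)\leq e^t+e^{t/2}.
\]
For $t\geq A$ we have $2\leq e^{t/2}\leq e^t/\sqrt X$. Integrating over $[A,B]$ and using $\int_A^Be^t\,dt=H$ gives \eqref{eq:mean}.
\end{proof}

\section{The variance}

We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:moments}, the variance centered at the mean tends to $\sigma^2:=\int f^2\,d\nu$, and
\[
\lim_{g\to\infty}\Var_g(X;H)=\sigma^2+(\mu-H)^2 .
\]
By \eqref{eq:mean}, the last term is at most $H^2/X$. The two bounds in \eqref{eq:bounds} give
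\begin{equation}\label{eq:squeeze}
2A\int_A^Bw(\ell)\,d\ell\ \leq\ \int_A^B(2\ell)^2\,d\nu(\ell)\ \leq\ \sigma^2\ \leq\ 2B\int f\,d\nu\ =\ 2B\mu .
\end{equation}
Inserting \eqref{eq:mean} and $B\leq\log X+H/X$, we obtain
\begin{align*}
2H\log X\left(1-\frac1{\sqrt X}\right)
&\leq\sigma^2\leq\sigma^2+(\mu-H)^2\\
&\leq 2H\left(\log X+\frac HX\right)\left(1+\frac1{\sqrt X}\right)+\frac{H^2}X .
\end{align*}
Since $2(1+1/\sqrt X)\leq3$, this proves \eqref{eq:main} for both centerings. When $X\to\infty$ and $H=o(X)$, the right-hand side of \eqref{eq:main} is $o(H)$, and the asymptotic formula follows. \qed

\section{Comparison with earlier arguments}\label{sec:comparison}

\subsection{The limit in the genus}
Rudnick reaches the integrals $\int f\,d\nu$ and $\int f^2\,d\nu$ by sorting geodesics, and pairs of geodesics, by topological type. He evaluates the simple non-separating ones by Mirzakhani's integration formula, and discards the others using Propositions 4.2 and 4.5 of \cite{MP}. Lemma~\ref{lem:moments} rests on the same two propositions, and we claim no simplification of their proofs. They concern unweighted counts of primitive geodesics in fixed intervals, and involve neither iterates nor the limit $X\to\infty$.

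\subsection{The two integrals}
The simplification lies in the treatment of the iterates, and does not depend on how the two integrals are reached. In \cite[\S3]{Rud} the sum over $n$ in the mean is split into three ranges. In \cite[\S4.3]{Rud} the square of \eqref{eq:f} is expanded as a sum over pairs $(m,n)$, which requires knowing when the intervals $[A/m,B/m]$ and $[A/n,B/n]$ overlap. That sum is handled in five cases, one of them by a disjointness lemma. Here a single scaling inequality for $w$ treats all $n\geq2$ in the mean. In \eqref{eq:squeeze} the square is never expanded, so the double sum and the overlaps do not arise.

The bound $f\leq2B$ is not new. Rudnick uses it for the geodesics that he discards, and Leung \cite[Lemma 3.3]{Leung} uses it to bound $\int f^3\,d\nu$ in terms of $\int f^2\,d\nu$. The observation made here is that the trivial inequality $\int f^2\,d\nu\leq 2B\int f\,d\nu$ is already asymptotically sharp.

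\subsection{The range and the factor of $2$}
Leung \cite[Remark 1.1]{Leung} noted that Rudnick's proof extends to $H\leq X$. The bound \eqref{eq:main} gives the asymptotic formula whenever $H=o(X\log X)$, with no lower restriction on $H>0$.

Finally, \eqref{eq:squeeze} identifies the ratio of the variance to the mean with the contribution $2\log X$ of one unoriented geodesic of norm about $X$. The factor of $2$ therefore counts orientations, as Leung \cite{Leung} pointed out. Rudnick \cite[\S6]{Rud} gives a heuristic spectral explanation of the same factor, through GOE statistics.

\end{document}
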